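# The exact level and the image of the Shimura lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zemel proved that the Shimura lift of a weakly holomorphic form of level 4N has level 2N, and level N in certain cases. We determine the exact level for every N, every character, every square-free index t and every weight k+1/2 ≥ 3/2. It can be as small as N/t. We also prove a converse, which decides from a lift alone whether it comes from level 4N. As a consequence we determine the image of the lift on cusp forms of arbitrary level and character.

## 1. Introduction

Let $k,N,t\ge1$ and let $\chi$ be an even Dirichlet character modulo $4N$. Write $M^!(4N,\chi)\supset M(4N,\chi)\supset S(4N,\chi)$ for the weakly holomorphic, holomorphic and cusp forms of weight $k+\frac12$ in the sense of [Sh]. The letter $\mathcal M$ denotes any one of these three classes. Put
$$\eta(d)=\chi(d)\Big(\frac{4(-1)^kt}{d}\Big),$$
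a character modulo $4Nt$. The Shimura lift of $f=\sum c(n)q^n$ is
$$\mathrm{Sh}_tf=\frac{L(1-k,\eta)}2\,c(0)+\sum_{n\ge1}\sum_{d\mid n}\eta(d)d^{k-1}c\Big(\frac{tn^2}{d^2}\Big)q^n.\tag{1}$$
Let $\psi$ be the primitive character attached to $\chi^2$. A function *has level $M$* if $\operatorname{cond}\psi\mid M$ and it transforms under $\Gamma_0(M)$ with weight $2k$ and character $\psi$. In this introduction $t$ is square-free.

### Previous results

Shimura [Sh] and Niwa [N] proved that lifts of cusp forms have level $2N$. Cipra [Ci] treated small weights and Tsuyumine [T] non-cuspidal forms. Kohnen [K1, K2] obtained level $N$ on plus spaces with $N$ odd.

The strongest general statement I know is that of Li and Zemel [LZ]. They take $\chi=\chi_0\big(\frac{4\chi_0(-1)}{\cdot}\big)$ with $\chi_0$ a character modulo $N$. They show that weakly holomorphic forms lift to meromorphic forms of level $2N$. The level is $N$ if $4\mid N$, or if $t$ is odd and $f$ lies in the appropriate plus space (for odd $N$ one then restores the Euler factor at 2). They prove no lower bound.

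The image is described by twisted central $L$-values for Kohnen's plus spaces [KZ, K2], and there are related results for the eta multiplier [Y, AAD]. Waldspurger's theory [W1, W2] (see also [BM]) determines which newforms occur at some level. Under a hypothesis at the prime 2, [W1] describes the Hecke eigenspaces of a given level through local tables. Ishimoto [I] computes metaplectic conductors in odd residual characteristic.

### New results

Let $\mathfrak f$ be the least period of $\eta$, that is, the least common multiple of $\operatorname{cond}\eta$ and the primes dividing $2Nt$. Write $\eta=\prod_{p\mid\mathfrak f}\eta_p$, where $\eta_p$ has $p$-power modulus. For $R\ge1$, let $\Lambda(R)$ be the least positive integer $M$ such that
$$R\mid M,\qquad R\mathfrak f\mid M^2,\qquad \mathfrak f\mid 2M.\tag{2}$$
Define
$$R=\frac N{(N,t)},\qquad t_1=\frac t{(N,t)},\qquad N^*=\frac{\Lambda(R)}{t_1}.$$

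**Theorem A (exact level).**

1. For every $f\in M^!(4N,\chi)$, the series (1) converges near $i\infty$ and continues to a meromorphic modular form of level $N^*$. It is holomorphic at the cusps. Its poles have order $k$ and lie at CM points, and there are none if $f\in M(4N,\chi)$.
2. The level $N^*$ is optimal in every case. There is an $f\in M^!(4N,\chi)$ whose lift is fixed by $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$, $u\in\mathbb Z$, only when $N^*\mid u$. If $k$ is large in terms of $N,\chi,t$, then $f$ can be taken to be a cusp form.

Explicitly, for odd $p$ we have $\operatorname{ord}_pN^*=\operatorname{ord}_pN-1$ if $p\mid t$, $p^2\mid N$ and $\operatorname{cond}\chi\mid 4N/p$. Otherwise $\operatorname{ord}_pN^*=\operatorname{ord}_pN$. With $\nu=\operatorname{ord}_2N$ and $e=\operatorname{ord}_2\mathfrak f$, the exponent $\operatorname{ord}_2N^*$ is as follows.

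| | $e<\nu$ | $e=\nu$ | $e=\nu+1$ | $e\ge\nu+2$ |
|---|---|---|---|---|
| $t$ odd | $\nu$ | $\nu$ | $\nu+1$ | $\nu+1$ |
| $t$ even | $\nu-1$ | $\nu$ | $\nu$ | $\nu+1$ |

In particular $N^*\mid 2N$. If $\chi$ is trivial, $16\mid N$ and $t^2\mid N$, then $N^*=N/t$, whereas [LZ] gives $N$.

Let $U_m\sum a(n)q^n=\sum a(mn)q^n$ and $V_mG(z)=G(mz)$. Consider the following condition on a form $G$.

> **(U)** If $p$ is prime, $j\ge1$ and $\operatorname{ord}_pR\ge\operatorname{ord}_p\mathfrak f+2j$, then $U_p^jG$ has level $N^*/p^{2j}$.

**Theorem B (converse).** Let $N'$ be a multiple of $N$ all of whose prime factors divide $2Nt$, and let $G\in\mathrm{Sh}_t\mathcal M(4N',\chi)$. Then $G\in\mathrm{Sh}_t\mathcal M(4N,\chi)$ if and only if $G$ has level $N^*$ and satisfies (U).

For a newform $g$ of weight $2k$ and character $\psi$, let $h$ be the newform attached to $g\otimes\bar\eta$. It has trivial character. Let $w_p(h)$ be its Atkin–Lehner eigenvalue at $p$, with $w_p(h)=1$ if $p$ does not divide its level. Call $g$ *good* if
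$$L(h,k)\ne0\qquad\text{and}\qquad w_p(h)=\eta_p(-1)\ \text{ for all }p\mid\mathfrak f.$$

**Theorem C (image).** A cusp form $G$ lies in $\mathrm{Sh}_tS(4N,\chi)$ if and only if it has level $N^*$, satisfies (U), and is a linear combination of forms $g(dz)$ with $g$ a good newform.

For $k\ge2$ this describes the whole image, since cusp forms then lift to cusp forms [Sh, Ci].

**Corollary D.** A newform of weight $2k$, level $M$ and character $\psi$ lies in $\mathrm{Sh}_tS(4N,\chi)$ if and only if it is good and $M\mid N^*$.

The notion of goodness comes from Waldspurger's theory, and our theta kernel is essentially Niwa's. The new points are the exact level, the converse theorem (also for weakly holomorphic forms), and a uniform description of the image at each level with no condition at 2. Section 7 treats plus spaces and a case left open in [LZ].

## 2. The operator $U_p$

Write $\mathbf e(x)=\exp(2\pi ix)$, $\theta=\sum_{n\in\mathbb Z}q^{n^2}$, $T^x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $Y^u=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. The letter $\kappa$ denotes non-zero constants. We use the following fact.

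> **(G)** $\Gamma_0(M)$ is generated by $\Gamma_0(M)\cap\Gamma^0(m)$ and $T$. It is also generated by $\Gamma_0(Mm)$ and $Y^M$.

Indeed, a power of $T$ on the left makes the upper left entry prime to $m$. A power of $T$ on the right then makes the upper right entry divisible by $m$. The second statement follows by conjugating with the Fricke matrix.

By (G), the levels of a form $G$ are the multiples of a least one. Let $\operatorname{lev}_pG$ be the exponent of $p$ in this least level. For a fixed prime $p$ put
$$\lambda_0=\max(1,\operatorname{ord}_p\operatorname{cond}\psi).$$

**Lemma 1.** (a) Let $G$ be meromorphic of level $M$. If $\operatorname{ord}_pM>\lambda_0$, then $U_pG$ has level $M/p$. If $\operatorname{ord}_pM=\lambda_0$, then $U_pG$ has level $M$, and $U_pG=0$ implies $G=0$.

(b) If $\operatorname{ord}_p(2N)>\lambda_0$ and $\chi$ is defined modulo $4N/p$, then $U_{p^2}$ maps $\mathcal M(4N,\chi)$ into $\mathcal M(4N/p,\chi)$.

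*Proof.* If $\operatorname{ord}_pM>\lambda_0$, then $U_pG$ is the normalized trace of $G(z/p)$ from $\Gamma_0(M/p)\cap\Gamma^0(p)$ to $\Gamma_0(M/p)$. Likewise $U_{p^2}f$ is the normalized trace of $f(\tau/p^2)$ from $\Gamma_0(4N/p)\cap\Gamma^0(p^2)$ to $\Gamma_0(4N/p)$. This proves the assertions on levels; when $\operatorname{ord}_pM=\lambda_0$, apply it to $Mp$.

Now let $\operatorname{ord}_pM=\lambda_0$ and $U_pG=0$, so that $\sum_{j\bmod p}G|T^{j/p}=0$. If $\lambda_0\ge2$, then $G|T^{j/p}$ is an eigenvector of $Y^M$ with eigenvalue $\psi(1-jM/p)$. This equals 1 only for $j\equiv0$, so $G=0$.

If $\lambda_0=1$, then $G(z/p)$ generates a representation of $\Gamma(M/p)/\Gamma(M)\cong\mathrm{SL}_2(\mathbb F_p)$. The generator is fixed by the lower unipotent subgroup and has average zero over the upper one. The representation is therefore a quotient, and hence a subrepresentation, of the space of functions on $\mathbb F_p^2\setminus\{0\}$.

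Consider such a function that is invariant under $(x,y)\mapsto(x,x+y)$ and has average zero on the orbits of $(x,y)\mapsto(x+y,y)$. It vanishes at the fixed points $(x,0)$, hence wherever $x\neq0$, hence everywhere. So $G=0$. ∎

## 3. The theta lift

Let $\mathcal V$ be the space of rational binary quadratic forms $X=[a,b,c]$. For $z=x+iy$ put
$$X(z)=az^2+bz+c,\qquad D(X)=b^2-4ac,\qquad X_z=\frac{a|z|^2+bx+c}{y}.$$
Then $|X(z)|^2/y^2=D(X)+X_z^2$. The group $\mathrm{GL}_2^+(\mathbb Q)$ acts by $(X\circ g)(z)=(\det g)^{-1}j(g,z)^2X(gz)$, and preserves $D$.

Let $\varphi$ be a Schwartz function on $\mathcal V(\mathbb A_f)$. Equivalently, $\varphi$ is a function on $\mathcal V$ supported on a lattice and periodic under a sublattice. With $v=\operatorname{Im}\tau$, put
$$\Theta_\varphi(\tau,z)=v^{1/2}y^{-2k}\sum_{X\in\mathcal V}\overline{\varphi(X)}\,X(z)^k\,\mathbf e(D(X)\tau)\exp(-4\pi vX_z^2).$$

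Let $\mathcal M$, without arguments, be the space of forms of the given class on all groups $\Gamma(4m)$, with the theta multiplier. It is stable under the slash operators of $\mathrm{GL}_2^+(\mathbb Q)$. For $f\in\mathcal M$ define
$$I(f,\varphi)(z)=\langle f,\Theta_\varphi(\cdot,z)\rangle.$$
Petersson products are divided by the volume. Near each cusp we integrate first over the real part of the local variable. At $\infty$ this leaves a positive multiple of
$$y^{-2k}\sum_Xc(D(X))\varphi(X)X(\bar z)^k\int_1^\infty\exp\big(-4\pi v|X(z)|^2/y^2\big)v^{k-1}\,dv,\tag{3}$$
where terms with $X(z)=0$ are absent because $k\ge1$. This converges, so the heights of truncation do not matter. Hence the rational slash operators are unitary for the pairing.

We use three known results.

* **(T1)** [Sn, §1], [B, Thm. 4.1]. In $\tau$, the function $\Theta_\varphi$ has weight $k+\frac12$ on some $\Gamma(4m)$. Moreover $\tau^{-k-1/2}\Theta_\varphi(-1/\tau,z)=\kappa\Theta_{\hat\varphi}(\tau,z)$, where $\hat\varphi$ is the Fourier transform for the bilinear form $2bb'-4ac'-4a'c$.
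* **(T2)** [B, Thm. 14.3], applied to the average of $f\otimes\varphi$ over $\mathrm{Mp}_2(\mathbb Z)$. Away from a discrete set, $I(f,\varphi)$ is a meromorphic modular form of weight $2k$, holomorphic at the cusps. Its poles have order $k$ and lie at CM points. There are none if $f$ is holomorphic at the cusps.
* **(T3)** [Sn, §2]. If $H$ is a cusp form of weight $2k$ on a congruence subgroup, then $\tau\mapsto\langle H,\overline{\Theta_\varphi(\tau,\cdot)}\rangle$ is a holomorphic cusp form.

Put $\varphi^g(X)=\varphi(X\circ g^{-1})$. For a compact open set $\Omega\subset\mathbb Q_p$, let $\Pi_\Omega$ keep the terms of a Fourier series whose exponents lie in $\Omega$. On series of a given period, $\Pi_\Omega$ is a self-adjoint finite combination of rational translations. Thus
$$I(f,\varphi)|_{2k}g=I(f,\varphi^g),\qquad I(\Pi_\Omega f,\varphi)=I(f,1_\Omega(D)\varphi).\tag{4}$$

**Lemma 2.** Suppose $\varphi\ne0$ and $\varphi(-X)=(-1)^k\varphi(X)$. Then $I(f,\varphi)\ne0$ for some $f\in M^!$. For all large $k$ of the given parity, $f$ can be taken in $S$.

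*Proof.* The support of $\varphi$ contains a coset of a lattice. Fix $a>0$ and $b$, and let $c\to\infty$ in this coset. Then $D$ runs through an arithmetic progression, so it takes negative values in infinitely many square classes.

Work on $\Gamma(4m)$ with $m$ sufficiently divisible. By Riemann–Roch, the principal parts of forms with a pole only at $\infty$ have finite codimension among all principal parts. So some such $f$ has principal part $\sum_i x_iq^{D(X_i)}$ with $x_1\ne0$, where $\varphi(X_i)\ne0$ and the $D(X_i)<0$ lie in distinct square classes. The forms vanishing at the root of $X_1$ are the multiples of $X_1$. By (3), near this root $I(f,\varphi)$ is $\kappa X_1(z)^{-k}$ plus a bounded function.

For the second assertion, choose $m_0>0$ represented on the support of $\varphi$. Let $f$ be the cuspidal Poincaré series of exponent $m_0$. Unfolding gives
$$I(f,\varphi)=\kappa\sum_{D(X)=m_0}\varphi(X)X(z)^{-k}.$$
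For $z$ outside a null set, the numbers $|X(z)|$ in this sum are distinct for distinct pairs $\pm X$. For large $k$, the pair in the support with least $|X(z)|$ dominates the sum. ∎

### The kernel of the Shimura lift

Fix $\eta$. Call a positive integer *admissible* if all its prime factors divide $\mathfrak f$. Define $\hat\eta$ on $\mathbb Q/\mathbb Z$ by $\eta(d)=\sum_c\hat\eta(c)\mathbf e(cd)$. It is supported on $\mathfrak f^{-1}\mathbb Z$, where $\hat\eta(uc)=\bar\eta(u)\hat\eta(c)$ for $(u,\mathfrak f)=1$.

The function $\hat\eta$ is a product of local factors $\hat\eta_p$. For $p\mid\mathfrak f$ they are as follows.

* If $\eta_p$ is non-trivial, then $\hat\eta_p(c)\ne0$ exactly when $\operatorname{ord}_pc=-\operatorname{ord}_p\mathfrak f$.
* If $\eta_p$ is trivial, then $\hat\eta_p=1_{\mathbb Z_p}-p^{-1}1_{p^{-1}\mathbb Z_p}$.

For any admissible $R$ put
$$\varphi_R([a,b,c])=1_{R\mathbb Z}(a)\,1_{\mathbb Z}(b)\,\hat\eta(c),\qquad\mathcal I_R=\{I(f,\varphi_R):f\in\mathcal M\}.$$

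**Proposition 3.** Let $R$ and $t$ be admissible with $\mathfrak f\mid4Rt$; here $t$ need not be square-free. Put $N=Rt$ and $\chi=\eta\big(\frac{4(-1)^kt}{\cdot}\big)$. Then $\Theta_{\varphi_R}(t\tau,z)$ transforms under $\Gamma_0(4N)$ with character $\chi$. For $f\in\mathcal M(4N,\chi)$ and $y$ large,
$$I(f(\cdot/t),\varphi_R)=\frac{\kappa_{k,t}}{[\mathrm{SL}_2(\mathbb Z):\Gamma_0(4N)]}\,\mathrm{Sh}_tf.$$
Consequently $\mathrm{Sh}_t\mathcal M(4N,\chi)=\mathcal I_R$.

*Proof.* We follow Niwa's method. Poisson summation in $c$ gives
$$\Theta_{\varphi_R}(t\tau,z)=(-1)^k\sum_{r\in4N\mathbb Z}\ \sum_{d\in\mathbb Z}\bar\eta(d)\,\Phi^k_{(r,d)}(\tau),$$
where, with $a=r/4t$,
$$\Phi^k_{(r,d)}=(tv)^{1/2}y^{-2k}\sum_{b\in\mathbb Z}\int_{\mathbb R}X(z)^k\,\mathbf e\big(tD(X)\tau-cd\big)\exp(-4\pi tvX_z^2)\,dc.$$
Put $J=r\tau+d$ and $\vartheta(\tau,w)=\exp\big(\frac{\pi w^2}{4tv}\big)\sum_b\mathbf e(tb^2\tau+bw)$. Substituting $s=yX_z$ and evaluating the Gaussian integral gives
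$$\sum_{k\ge0}\frac{(2\pi y\sigma)^k}{k!}\Phi^k_{(r,d)}=\frac y2\,\vartheta(\tau,xJ+\sigma)\exp\Big(-\frac{\pi}{4tv}\big(|zJ|^2+2\sigma z\bar J\big)\Big).\tag{5}$$

Let $g\in\Gamma_0(4N)$ have lower right entry $\delta$, and put $j=j(g,\tau)$. Jacobi's transformation law reads
$$\vartheta(g\tau,w/j)=\Big(\frac{4t}\delta\Big)\frac{\theta(g\tau)}{\theta(\tau)}\,\vartheta(\tau,w).$$
Replacing $(\tau,\sigma)$ by $(g\tau,\sigma/j)$ in (5), we obtain $\Phi^k_{(r,d)}|g=\big(\frac{4(-1)^kt}\delta\big)\Phi^k_{(r,d)g}$.

Every pair $(r,d)$ with $\eta(d)\neq0$ is an integer multiple of a bottom row of $\Gamma_0(4N)$. Hence
$$\Theta_{\varphi_R}(t\tau,z)=\sum_{g\in\pm\langle T\rangle\backslash\Gamma_0(4N)}\bar\chi(\delta)\,\Theta^0|g,$$
where $\Theta^0$ is the part with $a=0$. This proves the first assertion.

By (5) and $\eta(0)=0$, as $v\to0$ the function $\Theta^0$ is bounded by a power of $1/v$ times $\exp(-\pi y^2/4tv)$. Also $f(\tau)\ll\exp(C(v+1/v))$ and $c(n)\ll\exp(C\sqrt n)$ for some $C$. So for large $y$ we may unfold, and integrate term by term in $b$. The result is a constant, depending only on $k$ and $t$, divided by the index and multiplied by
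$$\sum_{b\in\mathbb Z}c(tb^2)\sum_{\substack{s\in\mathbb Q\\(b,s)\ne(0,0)}}\hat\eta(s)(bz+s)^{-k}.$$
For $k=1$, first cut the integral at $v=\epsilon$ and let $\epsilon\to0$ using Abel summation. This is valid because $\hat\eta$ is periodic with mean zero.

Lipschitz's formula gives
$$\sum_s\hat\eta(s)(w+s)^{-k}=\frac{(-2\pi i)^k}{(k-1)!}\sum_{d\ge1}\eta(d)d^{k-1}\mathbf e(dw).$$
Comparing constant terms at $w=0$ gives $\sum_{s\ne0}\hat\eta(s)s^{-k}=\frac{(-2\pi i)^k}{(k-1)!}L(1-k,\eta)$. The terms $b$ and $-b$ are equal, so we obtain (1).

Finally, any $f\in\mathcal M$ can be averaged into $\mathcal M(4N,\chi)$ without changing $I(f(\cdot/t),\varphi_R)$. ∎

The space $\mathcal I_R$ does not depend on $t$. Hence, for $p\mid\mathfrak f$,
$$\mathcal I_R\subset\mathcal I_{Rp},\qquad U_p\mathcal I_{Rp^2}=\mathcal I_R,\qquad V_p\mathcal I_R\subset\mathcal I_{Rp^2}\ \text{ if }\operatorname{ord}_p(4pR)\ge\operatorname{ord}_p\mathfrak f.\tag{6}$$
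The second relation follows from $U_p\mathrm{Sh}_t=\mathrm{Sh}_{tp^2}$. For the third, choose $t$ with $\operatorname{ord}_pt=1$ and use $V_p\mathrm{Sh}_t=\mathrm{Sh}_tV_{p^2}$.

## 4. Proof of Theorem A

**Step 1: every element of $\mathcal I_R$ has level $\Lambda(R)$.** For $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\Gamma_0(\Lambda(R))$ we have
$$X\circ g=[\,a\alpha^2+b\alpha\gamma+c\gamma^2,\ \ 2a\alpha\beta+b(\alpha\delta+\beta\gamma)+2c\gamma\delta,\ \ a\beta^2+b\beta\delta+c\delta^2\,].$$
By (2), $g$ preserves the lattice $R\mathbb Z\times\mathbb Z\times\mathfrak f^{-1}\mathbb Z$. It multiplies $c$ by $\delta^2$ modulo $\mathbb Z$. So $\varphi_R^g=\eta(\delta)^2\varphi_R$, and (4) applies.

For the rest of this section $t$ is square-free, and $R,t_1,N^*$ are as in the introduction. Then $Rt=Nt_1$ and $(N,t_1)=1$, so $\mathcal I_R=\mathrm{Sh}_t\mathcal M(4Nt_1,\chi)$. Together with (T2), this gives the analytic assertions of part 1.

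**Step 2: the upper bound.** We use a device of Niwa. If $f\in\mathcal M(4N,\chi)$, then $V_{t_1}f$ has level $4Nt_1$ and character $\chi\big(\frac{4t_1}\cdot\big)$. Comparing coefficients gives
$$V_{t_1}\mathrm{Sh}_tf=\mathrm{Sh}_{t/t_1}V_{t_1}f\in\mathcal I_{Rt_1}.$$
For $p\mid t_1$, the exponent $\operatorname{ord}_p\mathfrak f$ is 1 if $p$ is odd and 3 if $p=2$. Therefore $\Lambda(Rt_1)=\Lambda(R)=N^*t_1$, and $\psi$ is unramified at these primes. So $\mathrm{Sh}_tf$ transforms with $\psi$ under $\Gamma_0(N^*)\cap\Gamma^0(t_1)$ and under $T$. By (G) it has level $N^*$. This proves part 1.

**Step 3: a kernel of level $4N$.** Let $E$ be the normalized trace from level $N^*t_1$ to level $N^*$. Choose coset representatives congruent to 1 modulo a high power of each prime that divides $\mathfrak f$ but not $t_1$. Let $\varphi^*$ be the average of $\varphi_R^g$ over these representatives. Then $EI(f,\varphi_R)=I(f,\varphi^*)$. The function $\varphi^*$ is a product of local factors, which agree with those of $\varphi_R$ at $p\nmid t_1$.

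The Fourier transform $\hat\varphi_R$ is supported on the forms $\frac14[A,2B,C]$ with $A,B\in\mathbb Z$ and $C\in R^{-1}\mathbb Z$. There it equals $\kappa\eta(A)$. In $\widehat{\varphi^*}$, the factor $\eta_p(A)$ for $p\mid t_1$ is replaced by an average.

* For odd $p$, the character $\eta_p$ is the Legendre symbol. We average $\eta_p(A\alpha^2+2B\alpha\gamma+C\gamma^2)$ over $(\alpha:\gamma)\in\mathbb P^1(\mathbb F_p)$. A non-degenerate binary form represents all non-zero residues equally often. So the average vanishes unless $p\mid B^2-AC$. It is non-zero at $(A,B,C)=(1,0,0)$.
* For $p=2$, the character $\eta_2$ has conductor 8, and the average is $\frac12\big(\eta_2(A)+\eta_2(A+4B+4C)\big)$. It is non-zero exactly when $A$ is odd and $B\equiv C\pmod2$. Then $2\mid B^2-AC$.

Thus $\varphi^*\ne0$, and $\widehat{\varphi^*}$ is supported where $D\in\frac{t_1}{4R}\mathbb Z$. By (T1), $\Theta_{\varphi^*}(t\tau,z)$ is invariant under $Y^{4Rt/t_1}=Y^{4N}$. By Proposition 3 and (G), it transforms with $\chi$ under $\Gamma_0(4N)$.

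So $f$ may be averaged into $\mathcal M(4N,\chi)$ without changing $I(f(\cdot/t),\varphi^*)$. With Step 2 this gives
$$\mathrm{Sh}_t\mathcal M(4N,\chi)=\{I(f,\varphi^*):f\in\mathcal M\}=E\,\mathcal I_R=\{G\in\mathcal I_R:G\text{ has level }N^*\}.\tag{7}$$

**Step 4: optimality.** Suppose that $Y^u$ fixes $\varphi^*$. Then it preserves the support of each local factor. We have
$$[a,b,c]\circ Y^u=[a+bu+cu^2,\ b+2cu,\ c].\tag{8}$$
Let $p\mid\mathfrak f$ with $p\nmid t_1$. Apply (8) to $[0,0,c]$ and $[0,1,c]$ with $\operatorname{ord}_pc=-\operatorname{ord}_p\mathfrak f$. We get $cu^2\in R\mathbb Z_p$, $2cu\in\mathbb Z_p$ and $u\in R\mathbb Z_p$. These are the conditions (2) at $p$.

If $2\mid t_1$, the 2-component of $\widehat{\varphi^*}$ is non-zero at $(A,B,C)=(1,1,1)$. This point is sent to one with $A=(1+u)^2$, so $u$ is even. Hence $N^*\mid u$.

By Lemma 2 and (7), for each prime $p\mid N^*$ the forms in $M^!(4N,\chi)$ whose lift is fixed by $Y^{N^*/p}$ form a proper subspace. Any $f$ outside these finitely many subspaces proves part 2. The function $\varphi^*$ depends on $k$ only through its parity, so the same argument applies to cusp forms for large $k$. ∎

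## 5. Proof of Theorem B

**Lemma 4.** If $\operatorname{ord}_p(2N)=\lambda_0$, then $U_{p^2}$ is bijective on $\mathcal M(4N,\chi)$.

*Proof.* Suppose $U_{p^2}f=0$. For each square-free $t$, the form $\mathrm{Sh}_tf$ has level $2N$ and is killed by $U_p$. It vanishes by Lemma 1. Hence $c(n)=0$ for all $n>0$. Then $f$ is bounded as $v\to0$, which in positive weight forces $f=0$.

Put $P=p$ for odd $p$, and $P=4$ for $p=2$. The operator $U_P$ and the Fricke involution $W$ preserve the level $4N$. They change $\chi$ to $\chi\big(\frac{4P}\cdot\big)$ and $\bar\chi\big(\frac{4N}\cdot\big)$ respectively [Sh, §1]. The hypothesis holds for these characters too. So $U_PWU_PW$ is an injective endomorphism of $\mathcal M(4N,\chi)$.

This endomorphism is a linear combination of slash operators by the matrices $Y^{4Ni/P}T^j\in\mathrm{SL}_2(\mathbb Z)$. Hence every $f$ lies in a finite-dimensional invariant subspace, and the endomorphism is surjective. Therefore $U_P$ is surjective for each such character, and so is $U_{p^2}$. ∎

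Now fix $\eta$, a prime $p\mid\mathfrak f$, and an admissible $R_0$ prime to $p$. Write
$$\varphi_{(n)}=\varphi_{R_0p^n},\qquad\mathcal J_n=\mathcal I_{R_0p^n},\qquad\mathcal J=\bigcup_{n\ge0}\mathcal J_n,\qquad e=\operatorname{ord}_p\mathfrak f.$$
The exponent of $p$ in $\Lambda(R_0p^n)$ is
$$\lambda(n)=\max\big(n,\ \lceil(n+e)/2\rceil,\ e-\operatorname{ord}_p2\big)\ \ge\lambda_0.$$
For odd $p$ we have $\lambda_0=e$. For $p=2$ we have $\lambda_0=1$ if $e\le3$, and $\lambda_0=e-1$ otherwise.

**Lemma 5.** For each $G\in\mathcal J$ there is a $G'\in\mathcal J_0$ such that a power of $U_p$ kills $G-G'$.

*Proof.* In Proposition 3 choose $t\in\{\mathfrak f,2\mathfrak f\}$ so that $\operatorname{ord}_2\operatorname{cond}\chi\ne3$, and write $G=\mathrm{Sh}_tf$. Let $N_0$ agree with $R_0t$ away from $p$ and satisfy $\operatorname{ord}_p(2N_0)=\lambda_0$. Then $N_0\mid R_0t$, and $\chi$ is defined modulo $4N_0$.

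By Lemma 1, $U_{p^2}^jf\in\mathcal M(4N_0,\chi)$ for large $j$. By Lemma 4, it equals $U_{p^2}^jf'$ for some $f'\in\mathcal M(4N_0,\chi)$. Take $G'=\mathrm{Sh}_tf'$. ∎

Let $m\ge\lambda\ge\lambda_0$, and let $G$ have level $p^mM_0$ with $p\nmid M_0$. Let $E_\lambda G$ be its normalized trace to level $p^\lambda M_0$. This is the average of $G|Y^u$ over $u\in p^\lambda M_0\mathbb Z/p^mM_0\mathbb Z$. Put $\Omega=(\mathbb Z_p^\times)^2$ and $\xi(X)=1_\Omega(D(X))$.

The next lemma is the key step. It converts a trace in integral weight into a lift from lower level.

**Lemma 6.** Let $G\in\mathcal J$ with $U_pG=0$, and let $n\ge0$. There is an $f\in\mathcal M$ with
$$E_{\lambda(n)}G=I(f,\ \rho\,\xi\,\varphi_{(n)}),$$
where $\rho(X)$ is the number of roots of $a+bu+cu^2$ in $p^{\lambda(n)}\mathbb Z_p$. Moreover $E_{\lambda(n)}G\in\mathcal J_n$, unless $\eta_p$ is trivial and $n\le1$. If $\eta_p$ is trivial and $n=1$, then on the support $\rho=1$ for $c\in\mathbb Z_p$ and $\rho=2$ otherwise.

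*Proof.* Write $G=\mathrm{Sh}_tf_1$ with $p\nmid t$. Discard the terms of $f_1$ whose exponents are not in $t\Omega$. The result is a combination of twists of $f_1$ by real characters of $p$-power modulus. So it has the same character, and its level grows only at $p$. Its lift is $G-V_pU_pG=G$. By (4), $G=\kappa I(f_1(\cdot/t),\xi\varphi_{(m)})$ for all large $m$.

Take $m>\max(e,\lambda(n))$, and average $\xi\varphi_{(m)}$ over $Y^u$ with $u\in p^{\lambda(n)}\mathbb Z_p$. These elements fix $\xi\varphi_{(n)}$. By (8), the average is $\xi\varphi_{(n)}$ times the proportion of $u$ with $a+bu+cu^2\in p^m\mathbb Z_p$.

At such a $u$ the derivative $b+2cu$ is a unit, since its square is congruent to $D$ modulo $p$. By Hensel's lemma these $u$ form $\rho(X)$ cosets of $p^m\mathbb Z_p$. This proves the formula.

We now compute $\rho$ on the support of $\xi\varphi_{(n)}$.

* Suppose that $n>e$, or that $\eta_p$ is trivial, $n=1$ and $c\in\mathbb Z_p$. Then $\lambda(n)=n$, $cp^n\in p\mathbb Z_p$, and $b$ is a unit. Put $u=p^nu'$ and divide by $p^n$. The polynomial becomes linear modulo $p$, with unit slope. So $\rho=1$.
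* Suppose that $n\le e$ and $\operatorname{ord}_pc=-e$, so that $\lambda(n)\le e$. The roots $(-b\pm\sqrt D)/2c$ have order at least $e-\operatorname{ord}_p2$. Their difference has order $e$, and their product has order at least $n+e$. If one had order less than $\lambda(n)$, both would have the same order. That order would be at least $\lceil(n+e)/2\rceil\ge n$, and hence at least $\lambda(n)$, a contradiction. So $\rho=2$.

Outside the excluded case $\rho$ is therefore constant. Then $E_{\lambda(n)}G=\kappa I(\Pi_\Omega f,\varphi_{(n)})\in\mathcal J_n$. ∎

**Proposition 7.** A form $G\in\mathcal J$ lies in $\mathcal J_n$ if and only if
$$\operatorname{lev}_pG\le\lambda(n),\qquad\operatorname{lev}_p(U_p^jG)\le n-2j\quad\text{whenever }j\ge1\text{ and }n-2j\ge e.\tag{$C_n$}$$

*Proof.* Necessity follows from (6) and Step 1 of §4. For sufficiency, Lemma 5 lets us assume that a power of $U_p$ kills $G$. We treat such $G$ by induction on $n$, first reducing to the case $U_pG=0$. Put $n_0=\max(0,e-\operatorname{ord}_p(4p))$.

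If $n\le n_0+1$, the formulas above give $\lambda(n)\le\lambda_0+1$. By Lemma 1, $\operatorname{lev}_p(U_pG)\le\lambda_0$. Since $U_p$ is injective at that level, $U_pG=0$.

If $n\ge n_0+2$, then $U_pG$ satisfies $(C_{n-2})$. When $n-2\ge e$ this is part of $(C_n)$. Otherwise $\lambda(n-2)\ge\max(\lambda(n)-1,\lambda_0)$, and Lemma 1 applies. By induction $U_pG\in\mathcal J_{n-2}$, so $V_pU_pG\in\mathcal J_n$ by (6). Replace $G$ by $G-V_pU_pG$.

Now $U_pG=0$ and $\operatorname{lev}_pG\le\lambda(n)$. If $\eta_p$ is trivial and $n\le1$, then $\lambda(n)=\lambda_0$ and $G=0$ by Lemma 1. Otherwise $G=E_{\lambda(n)}G\in\mathcal J_n$ by Lemma 6. ∎

*Proof of Theorem B.* We have $G\in\mathcal I_{N'}$ and $R\mid N'$. For a form of level $N^*$, condition (U) says exactly that $(C_n)$ holds with $n=\operatorname{ord}_pR$ for every $p\mid\mathfrak f$. Applying Proposition 7 one prime at a time, this is equivalent to $G\in\mathcal I_R$. Now use (7). ∎

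## 6. Proof of Theorem C

Take $\mathcal M=S$ and put $\mathcal I=\bigcup_R\mathcal I_R$. By (6), $\mathcal I$ is stable under $U_p$ and $V_p$ for $p\mid\mathfrak f$. It is also stable under the Hecke operators $T(\ell)$ for primes $\ell\nmid\mathfrak f$, because $T(\ell)\mathrm{Sh}_1=\mathrm{Sh}_1T(\ell^2)$.

Let $g$ be a newform of admissible level and character $\psi$. Let $\mathcal B$ be the span of the $g(dz)$ with $d$ admissible. By multiplicity one, the projection onto $\mathcal B$ is at each level a polynomial in the $T(\ell)$. So it preserves $\mathcal I$. Put $g^\circ=\sum_{(n,\mathfrak f)=1}a_g(n)q^n\in\mathcal B$.

Theorem C follows from Theorem B and the next proposition.

**Proposition 8.** The following are equivalent: (a) $\mathcal I\cap\mathcal B\ne0$; (b) $g^\circ\in\mathcal I$; (c) $\mathcal B\subset\mathcal I$; (d) $g$ is good.

We first record the structure of $\mathcal B$. Send $H\in\mathcal B$ to the power series
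$$\sum_{m\text{ admissible}}a_H(m)\,m^{-k}\prod_{p\mid\mathfrak f}x_p^{\operatorname{ord}_pm}.$$
This identifies $\mathcal B$ with $\bigotimes_{p\mid\mathfrak f}P_p(x_p)^{-1}\mathbb C[x_p]$, where $1/P_p$ is the rescaled Euler factor of $g$. The form $g^\circ$ corresponds to 1, and $V_p$ to multiplication by $p^{-k}x_p$.

By Rankin–Selberg, $\langle H,H'\rangle$ is a positive multiple of the residue of $\sum a_H(n)\overline{a_{H'}(n)}n^{-s}$ at $s=2k$. So the monomials are orthonormal up to a common scalar. In particular,
$$\langle H,g^\circ\rangle=a_H(1)\langle g^\circ,g^\circ\rangle\qquad(H\in\mathcal B).\tag{9}$$

By newform theory [M, §4.6] and Deligne's bound, $P_p(x)=\prod_i(1-\alpha_ix)$ with $0<|\alpha_i|<1$. Its degree is 2 if $\operatorname{lev}_pg=0$, is 1 if $\operatorname{lev}_pg=\lambda_0$, and is 0 otherwise. Hence the condition $\operatorname{lev}_p\le\lambda_0$ replaces the $p$-th tensor factor by
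$$\mathcal K_p=\{A/P_p:\deg A<\deg P_p\}.$$

*Proof of (a)⇔(b).* For $H\in\mathcal B$ and $m$ admissible, $\prod_{p\mid\mathfrak f}(1-V_pU_p)\,U_mH=a_H(m)g^\circ$. If $H\neq0$, some such $a_H(m)$ is non-zero. The converse is clear, as is (c)⇒(b).

*Proof of (b)⇔(d).* This is a version of the Kohnen–Zagier computation [KZ]. Take $t=1$. Choose an admissible $M$, divisible by $\mathfrak f^2$, such that $g^\circ$ and $h^\circ=\sum_{(n,\mathfrak f)=1}a_h(n)q^n$ are modular on $\Gamma_0(M)$. If (b) holds, we also require $g^\circ\in\mathcal I_M$.

Put $f^*(\tau)=\langle g^\circ,\overline{\Theta_{\varphi_M}(\tau,\cdot)}\rangle$. By (T3) and Proposition 3, $f^*\in S(4M,\chi)$ and
$$\langle\mathrm{Sh}_1f,g^\circ\rangle=\kappa\langle f,f^*\rangle\qquad(f\in S(4M,\chi)).$$
So (b) implies $f^*\ne0$. Conversely, $f^*\ne0$ implies (a), on taking $f=f^*$.

The space $S(4M,\chi)$ has an orthogonal basis of eigenforms for the $T(\ell^2)$. The displayed identity shows that $f^*$ has the eigenvalues of $g$, so $\mathrm{Sh}_1f^*\in\mathcal B$. By (9), $f^*\ne0$ if and only if its first coefficient $c^*(1)$ is non-zero. It remains to compute $c^*(1)$.

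Put $K[X](z)=y^{-2k}X(\bar z)^k\exp(-4\pi X_z^2)$, so that $K[X]|_{2k}\gamma=K[X\circ\gamma]$. Then
$$c^*(1)=\Big\langle g^\circ,\sum_{D(X)=1}\varphi_M(X)K[X]\Big\rangle.$$
Let $\mathcal Q$ be the set of integral forms with $M\mid a$ and $D=1$. A form of discriminant 1 in $M\mathbb Z\times\mathbb Z\times\mathfrak f^{-1}\mathbb Z$ has $b$ prime to $\mathfrak f$. It can therefore be written uniquely as $X\circ T^r$ with $X=[a,b,c]\in\mathcal Q$ and $r\in\mathfrak f^{-1}\mathbb Z\cap[0,1)$. Moreover
$$\varphi_M(X\circ T^r)=\hat\eta(br)=\bar\eta(b)\hat\eta(r).$$
Since $\sum_r\overline{\hat\eta(r)}\,g^\circ(z-r)=h^\circ(z)$, we get
$$c^*(1)=\Big\langle h^\circ,\sum_{X\in\mathcal Q}\bar\eta(b)K[X]\Big\rangle.$$

Factoring into linear forms shows that the $\Gamma_0(M)$-orbits in $\mathcal Q$ are represented, once each, by $[0,1,0]\circ W_Q$ (compare [GKZ, §I.1]). Here $W_Q$ runs over the Atkin–Lehner matrices with $Q\,\|\,M$. On the orbit of index $Q$ we have $b\equiv-1\pmod Q$ and $b\equiv1\pmod{M/Q}$. So $\bar\eta(b)=\prod_{p\mid Q}\eta_p(-1)$ there.

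Pair a cusp form $H$ on $\Gamma_0(M)$ with the sum of $K[X]$ over the orbit of $[0,1,0]$. Unfolding, polar coordinates and Cauchy's theorem give
$$\kappa\int_0^\pi\frac{\exp(-4\pi\cot^2\omega)}{\sin^2\omega}\,d\omega\int_0^{i\infty}H(z)z^{k-1}dz=\kappa'L(H,k).$$

The form $h^\circ$ is a combination of the forms $h_d=d^kh(dz)$. These satisfy $L(h_d,k)=L(h,k)$, and $h_d|W_Q=\prod_{p\mid Q}w_p(h)\cdot h_{d'}$ for some $d'$. Therefore
$$c^*(1)=\kappa\,L(h^\circ,k)\prod_{p\mid\mathfrak f}\big(1+\eta_p(-1)w_p(h)\big).$$
The value $L(h^\circ,k)$ differs from $L(h,k)$ by non-zero Euler factors. So $c^*(1)\neq0$ if and only if $g$ is good.

*Proof of (b)⇒(c).* Fix $p\mid\mathfrak f$. We claim that
$$G\in\mathcal I\cap\mathcal B,\quad U_pG=0\quad\Longrightarrow\quad E_{\lambda_0}G\in\mathcal I.\tag{10}$$
Use the notation of §5, with $R_0$ sufficiently divisible.

Suppose first that $\eta_p$ is non-trivial. Lemma 6 gives $E_{\lambda(0)}G\in\mathcal J_0$. We have $\lambda(0)=\lambda_0$ unless $p=2$ and $e=3$. In that case apply (7) with $t=2$ and $N=R_0$, which gives $E_1\mathcal J_0\subset\mathcal J_0$.

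Suppose next that $\eta_p$ is trivial. Let $\phi_0,\phi_1,\phi_2$ agree with $\varphi_{(0)}$ away from $p$. At $p$, let them be the characteristic functions of
$$\mathbb Z_p^3,\qquad p\mathbb Z_p\times\mathbb Z_p\times\mathbb Z_p,\qquad p\mathbb Z_p\times\mathbb Z_p\times p^{-1}\mathbb Z_p$$
respectively. On the set where $ac\in\mathbb Z_p$, the formula for $\hat\eta_p$ gives
$$\varphi_{(1)}=\phi_1-\phi_2/p,\qquad p\varphi_{(0)}-\varphi_{(1)}=(p-1)(\phi_0-\phi_2/p).\tag{11}$$
On the supports of these functions, $D\in\Omega$ implies $ac\in\mathbb Z_p$.

Take $f$ from Lemma 6 with $n=1$, and let $G_i$ be the projection of $I(f,\xi\phi_i)$ to $\mathcal B$. By that lemma, $E_1G$ is a combination of $G_1$ and $G_2$. By (11), $G_1-G_2/p$ and $G_0-G_2/p$ lie in $\mathcal I$.

The form $G_0$ has level prime to $p$. Applying (4) to $\operatorname{diag}(p,1)$ gives
$$G_2/p=\beta V_pG_0,\qquad\beta=p^{k-1}\prod_{\ell\mid\mathfrak f,\ \ell\ne p}\eta_\ell(p).\tag{12}$$
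Applying $U_p$ to $G_0-G_2/p$, we get $(U_p-\beta)G_0\in\mathcal I$. On the finite-dimensional space $\mathbb C[U_p]G_0$, the eigenvalues of $U_p$ have absolute value $p^{k-1/2}\ne|\beta|$. So the inverse of $U_p-\beta$ there is a polynomial in $U_p$. Hence $G_0\in\mathcal I$, and then $G_2,G_1\in\mathcal I$. This proves (10).

Now let $G\in\mathcal I\cap\mathcal B$ be a pure tensor whose $p$-th factor is 1, and suppose $\deg P_p>0$. The operator $E_{\lambda_0}$ is the orthogonal projection of that factor onto $\mathcal K_p$. Put
$$B(x)=\prod_i\frac{x-\bar\alpha_i}{1-\alpha_ix}.$$
Then $B\perp\mathcal K_p$, because $B$ vanishes at the $\bar\alpha_i$ with multiplicity. Also $1-\overline{B(0)}B\in\mathcal K_p$, because it vanishes at infinity. So the projection of 1 is $1-\overline{B(0)}B$.

The denominator of this function in lowest terms is exactly $P_p$. Together with 1, it therefore generates $P_p^{-1}\mathbb C[x]$ as a $\mathbb C[x]$-module. By (10) and stability under $V_p$, the $p$-th factor of $G$ can be replaced by any element of $P_p^{-1}\mathbb C[x]$ without leaving $\mathcal I$. Starting from $g^\circ$ and treating the primes in turn gives (c). ∎

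Corollary D follows because a newform $g$ whose level divides $N^*$ satisfies (U). Indeed, for $j\ge1$ either $U_p^jg=0$ or $\operatorname{lev}_p(U_p^jg)\le\lambda_0\le e$.

## 7. Plus spaces and the Euler factor at 2

Let $\chi_0$ be a character modulo $N$. Put $\chi=\chi_0\big(\frac{4\chi_0(-1)}\cdot\big)$ and $\varepsilon=(-1)^k\chi_0(-1)$. Let $f\in M^!(4N,\chi)$ satisfy $c(n)=0$ unless $\varepsilon n\equiv0,1\pmod4$.

Let $\Delta$ be a fundamental discriminant with $\varepsilon\Delta>0$, and let $t$ be the square-free part of $|\Delta|$. Define $\mathrm{Sh}^+_\Delta f$ by (1), with $|\Delta|$ in place of $t$ and $\chi_0\big(\frac\Delta\cdot\big)$ in place of $\eta$.

**Corollary E.** The form $\mathrm{Sh}^+_\Delta f$ has level $N$. If $N$ is odd, it has level $N^*/2$. (When $k=1$, $N\Delta$ is odd and $\chi_0(2)\big(\frac\Delta2\big)=1$, this is claimed only up to an additive constant.)

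For odd $\Delta$, level $N$ is due to [LZ]. For quadratic characters and all $\Delta$, it is asked for by Cohen [Co, §3.1].

*Proof.* If $\Delta$ is even, the plus condition gives $\mathrm{Sh}_tf=V_2\mathrm{Sh}^+_\Delta f$, and we apply Theorem A and (G). If $\Delta$ is odd and $N$ is even, then $\mathrm{Sh}^+_\Delta=\mathrm{Sh}_t$, and the table gives $N^*\mid N$.

Let $N\Delta$ be odd, and take $p=2$ and $R_0=R$. The exponents of $F=f(\cdot/t)$ are $0$ or $1$ modulo $4\mathbb Z_2$. By (4) we may restrict the kernels to such values of $D$. There $ac\in\mathbb Z_2$, so (11) applies. Proposition 3 gives $I(F,\varphi_{(1)})=\frac12I(F,\varphi_{(0)})$.

As in (12), it follows that $\mathrm{Sh}_tf=(1-\beta V_2)H$, where $H=\kappa I(F,\phi_0)$ has level $\Lambda(R)/2$. The trace $E$ of §4 commutes with $V_2$ and fixes $\mathrm{Sh}_tf$. So we may assume that $H$ has level $N^*/2$.

Formally, also $\mathrm{Sh}_tf=(1-\beta V_2)\mathrm{Sh}^+_\Delta f$. So $H-\mathrm{Sh}^+_\Delta f$ is a constant, and it is zero unless $\beta=1$. ∎

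**Remark.** Li and Zemel leave open whether the series with the Euler factor at 2 restored is modular when $Nt$ is odd and $f$ is outside the plus space. This is case (viii) of their last theorem. In general it is not modular, so their introductory statement must be read with $d$ odd in that case.

Take $f=\theta^5$, $k=2$ and $N=t=1$. By Theorem A, $\mathrm{Sh}_1f$ lies in the two-dimensional space $M_4(\Gamma_0(2))$. Its first two coefficients give
$$\mathrm{Sh}_1f=\tfrac1{24}+10\sum_{n\ge1}\sigma_3(n)q^n.$$
This agrees with $c(4)=90$, and confirms the sign of the constant term in (1), which is opposite to the one printed in the arXiv version of [LZ].

Restoring the even $d$ produces the Dirichlet series $10\,\zeta(s)\zeta(s-3)/(1-2^{1-s})$. It has infinitely many poles, so it does not come from a modular form on any congruence subgroup.

## References

* [AAD] S. Ahlgren, N. Andersen, R. Dicks, *The Shimura lift and congruences for modular forms with the eta multiplier*, arXiv:2307.07438.
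* [B] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).
* [BM] E. M. Baruch, Z. Mao, *Central value of automorphic L-functions*, Geom. Funct. Anal. 17 (2007).
* [Ci] B. Cipra, *On the Niwa–Shintani theta-kernel lifting of modular forms*, Nagoya Math. J. 91 (1983).
* [Co] H. Cohen, *The Shimura lift and Hilbert modular forms*, arXiv:2608.29439.
* [GKZ] B. Gross, W. Kohnen, D. Zagier, *Heegner points and derivatives of L-series II*, Math. Ann. 278 (1987).
* [I] H. Ishimoto, *Conductors and local newforms for the metaplectic group of rank 1*, arXiv:2410.16564; *Kohnen–Ueda local newforms*, arXiv:2608.22442.
* [K1] W. Kohnen, *Newforms of half-integral weight*, J. Reine Angew. Math. 333 (1982).
* [K2] W. Kohnen, *Fourier coefficients of modular forms of half-integral weight*, Math. Ann. 271 (1985).
* [KZ] W. Kohnen, D. Zagier, *Values of L-series of modular forms at the center of the critical strip*, Invent. Math. 64 (1981).
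* [LZ] Y. Li, S. Zemel, *Shimura lifts of weakly holomorphic modular forms*, arXiv:1511.09018.
* [M] T. Miyake, *Modular Forms*, Springer, 1989.
* [N] S. Niwa, *Modular forms of half integral weight and the integral of certain theta-functions*, Nagoya Math. J. 56 (1974).
* [Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
* [Sn] T. Shintani, *On construction of holomorphic cusp forms of half integral weight*, Nagoya Math. J. 58 (1975).
* [T] S. Tsuyumine, *On Shimura lifting of modular forms*, Tsukuba J. Math. 23 (1999).
* [W1] J.-L. Waldspurger, *Sur les coefficients de Fourier des formes modulaires de poids demi-entier*, J. Math. Pures Appl. 60 (1981).
* [W2] J.-L. Waldspurger, *Correspondances de Shimura et quaternions*, Forum Math. 3 (1991).
* [Y] Y. Yang, *Modular forms of half-integral weights on SL(2,Z)*, arXiv:1110.1810.
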